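# Forced Twists: Kernelization Lower Bounds for Edge Modification to Comparability, Permutation and Circle Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of turning a graph into a comparability, cocomparability, permutation or circle graph by at most $k$ edge deletions, edge additions, or edge edits. We show that none of these twelve problems has a polynomial kernel in $k$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

For completion and editing, the lower bound holds for every class between the permutation graphs and the comparability graphs. Similar statements cover the classes between permutation and cocomparability graphs, such as trapezoid graphs, and the classes between permutation and circle graphs. The proofs connect many instances of Max-Cut in series and force a transitive orientation to reverse inside one of them.

## 1 Introduction

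Before solving a hard problem exactly, it is natural to try to shrink the input. Kernelization measures how far this can be done with a guarantee: a *polynomial kernel* replaces an instance with parameter $k$, in polynomial time, by an equivalent instance of size $k^{O(1)}$. Edge modification problems are a standard testing ground for this notion; see the survey [5]. For a graph class $\Pi$, the problem $\Pi$-Editing asks whether a graph can be turned into a member of $\Pi$ by adding and deleting at most $k$ edges in total. Only additions are allowed in $\Pi$-Completion, and only deletions in $\Pi$-Deletion.

Polynomial kernels are known for completion to chordal graphs [14] and to proper interval graphs [1], and for all three problems on cographs [11]. Kratsch and Wahlström [15] showed that a single forbidden induced subgraph can already rule out a polynomial kernel. Their result started a classification program [4, 11, 16], which recently reached claw-free completion and deletion [19, 20].

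Less is known about the classical families defined by orders and crossing segments, which have infinitely many minimal obstructions. For comparability graphs, deletion [18], completion [12] and editing [17] have long been known to be NP-hard. The same holds for permutation and circle graphs [3]. To our knowledge, the existence of a polynomial kernel was open for each of these problems.

**Our results.** We answer these questions in the negative, under the usual assumption $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. The bounds also exclude polynomial compression into any other problem.

| Target class | Deletion | Completion | Editing |
|---|---|---|---|
| comparability | Theorem 13 | Theorem 11 | Theorem 12 |
| cocomparability | Corollary 14 | Corollary 14 | Corollary 14 |
| permutation | Corollary 14 | Theorem 11 | Theorem 12 |
| circle | Corollary 15 | Corollary 15 | Corollary 15 |
| trapezoid, bounded tolerance | Corollary 14 | not settled here | Corollary 14 |

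**Table 1.** Each numbered entry excludes a polynomial kernel in the number of modifications.

Our graphs consist of one block per input instance. Each block has a transitive orientation, but the two ends of the chain of blocks are forced to be oriented in opposite ways. Some block must therefore absorb a *twist*. Placing the inputs in series has been used before, by Cygan et al. [6] for directed multiway cut and by Hliněný and Derňár [13] for crossing number, where the defect is also a twist.

The main task is to make the cheapest twist hard to find. If every local constraint merely prefers that two orientations agree, then the cheapest twist is a minimum cut. We construct gadgets that cost nothing in an untwisted block, and that reward *disagreement* in a twisted one. For completion and editing, we also connect these gadgets in an arbitrary pattern without leaving the class of permutation graphs.

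**Organization.** Section 2 collects definitions and tools. Section 3 shows that one gadget of constant size suffices for a lower bound. Section 4 supplies the gadgets, treats deletion, and derives the results for the other classes.

## 2 Preliminaries

Graphs are finite, simple and undirected. For a set $F$ of vertex pairs, $G\triangle F$ is obtained from $G$ by changing the adjacency of each pair in $F$. We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise.

A *comparability graph* is a graph with a transitive orientation. We write $u>v$ for an edge oriented from $u$ to $v$, and say that $u$ is *above* $v$. A *cocomparability graph* is the complement of a comparability graph. A *permutation graph* is the intersection graph of segments between two parallel lines, and a *circle graph* is the intersection graph of chords of a circle. Permutation graphs belong to the other three classes and are closed under complementation and join [10].

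**Definition 1.** A *polynomial compression* of a parameterized problem $Q$ is a polynomial-time algorithm that maps $(x,k)$ to a string of length $k^{O(1)}$, which lies in some fixed language exactly when $(x,k)\in Q$. We call $Q$ *incompressible* if it has no polynomial compression unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

Every polynomial kernel is a polynomial compression. We use the following tool of Bodlaender, Jansen and Kratsch, which rests on a theorem of Fortnow and Santhanam [7].

**Definition 2** ([2])**.** An equivalence relation on strings is *polynomial* if it is decidable in polynomial time and divides the strings of length at most $n$ into $n^{O(1)}$ classes. A language $L$ *cross-composes* into $Q$ if, for some such relation, a polynomial-time algorithm maps any equivalent strings $x_1,\dots,x_t$ to an instance $(x,k)$ with two properties:

1. $(x,k)\in Q$ exactly when some $x_i$ lies in $L$.
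2. $k$ is polynomially bounded in $\max_i|x_i|+\log t$.

**Theorem 3** ([2])**.** *If an NP-hard language cross-composes into $Q$, then $Q$ is incompressible.*

We reason about orientations with Gallai's forcing rule, which is immediate from transitivity.

**Observation 4** ([8])**.** *Let $u$ and $u'$ be nonadjacent neighbors of $v$ in a transitively oriented graph. Then $v>u$ if and only if $v>u'$.*

It is convenient to give each vertex $v$ a positive integer weight $w(v)$. The *cost* of a set $F$ of pairs is $\sum_{uv\in F}w(u)w(v)$. The *expansion* $G^w$ replaces each vertex $v$ by an independent set of $w(v)$ copies, and each edge by a complete bipartite graph. The next lemma is a standard averaging argument; Yuan [19, Lemma 4] uses its analogue for cliques.

**Lemma 5.** *Fix one of deletion, completion and editing.*

1. *If $G$ can be made a comparability graph at cost $k$, then $G^w$ can be made one by $k$ modifications. The same holds for permutation graphs.*
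2. *If $G^w$ can be made a comparability graph by $k$ modifications, then $G$ can be made one at cost at most $k$.*

**Proof.** For the first claim, apply each modification to all pairs of copies. The copies of a vertex can be represented by incomparable elements, or by nearby parallel segments.

For the second claim, choose one copy of each vertex independently and uniformly at random. In the modified expansion, these copies induce a comparability graph $G\triangle F$, where $F$ is of the permitted kind. A modified pair between copies of distinct vertices $u,v$ is chosen with probability $1/(w(u)w(v))$, and then contributes $w(u)w(v)$ to the cost of $F$. So the expected cost is at most $k$. ∎

All our weights are polynomially bounded, so it suffices to construct weighted instances. Given a budget $k$, we call a vertex of weight $k+1$ *frozen*. No pair containing a frozen vertex can be modified.

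## 3 Composition by a Forced Twist

We always compose from Max-Cut, which is NP-complete [9]. An instance is a graph $H$ with $m$ edges and an integer $1\le\ell\le m$. The question is whether some map $V(H)\to\{0,1\}$ gives different values to the ends of at least $\ell$ edges.

Two instances are equivalent if they agree on $m$ and $\ell$. Malformed strings form one further class, for which we output the no-instance $(C_5,0)$. Thus the input to a composition is a list $H_1,\dots,H_t$ with common $m$ and $\ell$. We may assume that these graphs are disjoint and have no isolated vertices.

The *signals* are the vertices of all the $H_i$, together with new symbols $z_0,\dots,z_t$. The signals *of block $i$* are $z_{i-1}$, $z_i$ and the vertices of $H_i$. A cut of $H_i$ extends to a *standard assignment* of all signals:

- $z_0,\dots,z_{i-1}$ and the vertices of $H_1,\dots,H_{i-1}$ get the value $0$;
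- $z_i,\dots,z_t$ and the vertices of $H_{i+1},\dots,H_t$ get the value $1$.

In every block other than $i$, all signals then have the same value.

### 3.1 Signed Intervals and Anchors

Two intervals *cross* if they intersect and neither contains the other. A *signed model* is a family of closed intervals with distinct endpoints, each marked positive or negative. In its graph, two intervals are adjacent if they are nested, or if they cross and have opposite signs.

**Lemma 6.** *The graph of a signed model is a permutation graph.*

**Proof.** Take two horizontal lines. Represent a positive interval $[a,b]$ by the segment from $a$ on the upper line to $b$ on the lower line. For a negative interval, exchange $a$ and $b$. Segments of equal sign meet exactly when their intervals are nested. Segments of opposite signs meet exactly when their intervals intersect. ∎

Changing signs affects only crossing pairs. A long interval can therefore pass over other parts of a model without restricting their signs.

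**Definition 7.** An *anchor* is a translate of the three intervals
$$a_1=[0,3],\qquad a_2=[2,7],\qquad a_3=[6,9],$$
with signs $+,-,+$. They induce the path $a_1a_2a_3$. An interval with exactly one endpoint in $[0,9]$ is *attached* to the anchor if one of the following holds:

- it is positive and that endpoint lies in $(3,6)$;
- it is negative and either ends in $(0,2)$ or starts in $(7,9)$.

An attached interval crosses exactly one interval of the anchor, called its *foot*. The foot has the opposite sign, and it has a neighbor in the anchor that is disjoint from the attached interval.

By Observation 4, an anchor can be oriented in only two ways. Its *state* is $0$ if $a_1>a_2<a_3$, and $1$ otherwise. An attached vertex is *high* if it is positive and the state is $0$, or negative and the state is $1$. Otherwise it is *low*.

**Lemma 8.** *Let $v$ be attached to an anchor $A$. Consider a transitively oriented graph that agrees with the model on all pairs containing a vertex of $A$. If $v$ is high, then it is above its foot and above every neighbor whose interval is disjoint from $A$. If $v$ is low, then it is below all these vertices.*

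**Proof.** Let $h$ be the foot, and let $h'$ be a neighbor of $h$ in $A$ that is disjoint from $v$. By Observation 4, $v>h$ holds exactly when $h'>h$, which is exactly when $v$ is high. A neighbor of $v$ whose interval is disjoint from $A$ is not adjacent to $h$. Applying Observation 4 at $v$ finishes the proof. ∎

### 3.2 Edge Gadgets

**Definition 9.** An *edge gadget* is a signed model consisting of at most eight disjoint anchors and at most eight further intervals, called *active*. It comes with disjoint segments of the line, called *windows*, that meet no anchor.

Each anchor and each active interval has one of four labels $z,z',u,v$, and every label occurs on an anchor. Each endpoint of an active interval either lies in a window or attaches the interval to an anchor with the same label.

The gadget has *editing price* $\gamma$, a positive integer, if the following conditions hold.

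- **(A)** Give the labels values in $\{0,1\}$ with $z\ne z'$, and reverse the signs of all intervals of value $1$. Then the endpoints in the windows can be moved, each within its window, so that at most $\gamma-[u\ne v]$ pairs of active vertices differ in adjacency from the original gadget.
- **(B)** Modify a set $F$ of pairs of active vertices. Suppose the result is transitively oriented so that anchors with equal labels have equal states. Use these states as the values of the labels. If $z\ne z'$, then $|F|\ge\gamma-[u\ne v]$.

It has *completion price* $\gamma$ if (A) can be achieved with additions only, (B) holds for all sets $F$ of additions, and in addition:

- **(C)** No negative active interval meets the middle interval of an anchor.

### 3.3 From Gadgets to Lower Bounds

**Theorem 10.** *Let $\Pi$ be a class of comparability graphs that contains all permutation graphs. If some edge gadget has an editing price, then Max-Cut cross-composes into $\Pi$-Editing. If some edge gadget has a completion price, then Max-Cut cross-composes into $\Pi$-Completion.*

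**Proof.** Let $\gamma$ be the price, and set
$$W:=1400m^2,\qquad k:=(\gamma m-\ell+1)W^2-1.$$
We construct a weighted graph $G$ as follows, keeping all endpoints distinct.

1. For each $i$ and each edge $uv$ of $H_i$, take a copy of the gadget with labels $z_{i-1},z_i,u,v$. These $m$ copies form *block $i$*. Place all copies on disjoint parts of the line, with the blocks in order from left to right.
2. Add an anchor $a_1a_2a_3$ labeled $z_0$ at the left end of block $1$. Add an anchor $b_1b_2b_3$ labeled $z_t$ at the right end of block $t$.
3. For each signal, list its anchors from left to right. For every two consecutive ones, add a positive interval attached to both and labeled by that signal. We call it a *wire*.
4. Add a positive interval $\omega$ that is attached to the first anchor and starts before every wire. It ends in $b_1$, to the left of $b_2$.
5. Let $G$ be the graph of this model **plus the edge $\omega b_1$**. Freeze the anchor vertices. Give weight $W$ to the active vertices, and weight $1$ to the wires and to $\omega$.

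There are $O(tm)$ vertices and $k=O(m^5)$, so the expansion can be built in polynomial time. By Lemma 5, it remains to prove the following two implications.

(⇒) *If $G$ can be made a comparability graph at cost at most $k$, then some $H_i$ has a cut of size at least $\ell$.*

Fix a transitive orientation of the modified graph. Pairs containing anchor vertices are unchanged, so Lemma 8 applies once $\omega$ is removed. A wire is high with respect to one of its anchors exactly when it is above its foot in the other, that is, exactly when it is high with respect to the other. Hence all anchors of a signal have the same state. We take this state as the value of the signal.

The path $a_1,a_2,\omega,b_1,b_2$ is induced, and every pair of its vertices contains a frozen vertex. Its orientation alternates, so $a_1>a_2$ holds exactly when $b_2>b_1$. Thus $z_0\ne z_t$, and there is an $i$ with $z_{i-1}\ne z_i$.

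The values on $V(H_i)$ define a cut, say of size $s$. By (B), at least $\gamma m-s$ pairs of active vertices are modified in block $i$. Each costs $W^2$, so the budget gives $s\ge\ell$.

(⇐) *If some $H_i$ has a cut of size at least $\ell$, then $G$ can be made a permutation graph at cost at most $k$.*

Take the standard assignment for this cut. Reverse the signs of all intervals whose signal has value $1$, and keep $\omega$ positive. In block $i$, move endpoints as provided by (A). The new model defines a permutation graph $G'$ by Lemma 6.

A window contains only endpoints of active intervals of its own gadget. So, except for two active intervals of one gadget, any two intervals keep their relative position. Their adjacency in the model changes only if they cross and exactly one of them changes sign. We compare $G'$ with $G$ on four kinds of pairs.

*Pairs containing an anchor vertex.* An anchor interval crosses only intervals with its own signal, except that $\omega$ crosses $a_2$ and $b_1$. Since $z_0=0$, the pair $\omega a_2$ is unchanged. Since $z_t=1$, the pair $\omega b_1$ is an edge of $G'$, as it is in $G$. Hence no such pair is modified.

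*Pairs of active vertices.* Active intervals of different gadgets are disjoint. Outside block $i$, the four signals of a gadget are equal, so nothing changes there. By (A), the cost in block $i$ is at most $(\gamma m-\ell)W^2$.

*Other pairs containing $\omega$.* The only remaining interval that crosses $\omega$ is the wire attached to the last anchor. This pair costs $1$.

*Other pairs containing a wire.* Consider a signal that is not a signal of block $i$. Its intervals lie entirely on one side of that block. If they lie on the left, then any wire or active interval crossing one of them has an endpoint in an earlier block. Both signals then have value $0$. On the right, both have value $1$.

So both vertices of a modified pair carry signals of block $i$. These signals occur only in blocks $i-1$, $i$ and $i+1$. They account for at most $24m+2\le26m$ wires and at most $24m$ active vertices. The last two kinds of pairs therefore cost at most
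$$26m\cdot 50m\cdot W+1<W^2$$
together, and the total cost is at most $k$.

In the completion case, we must also check that no edge is deleted. For pairs of active vertices this is part of (A). A wire has both endpoints in middle intervals of anchors, so by (C) it crosses no negative active interval. Every other modified pair thus consists of two crossing intervals that were both positive. Such a pair is a non-edge of $G$. ∎

## 4 Results Based on Forced Twists

Each of the next two gadgets consists of two *halves* on disjoint parts of the line. A half has four active vertices $X,x,y,Y$ and one window. Numbers denote points of this window, in increasing order.

### 4.1 Completion

**Theorem 11.** *$\Pi$-Completion is incompressible for every class $\Pi$ of comparability graphs that contains all permutation graphs.*

**Proof.** By Theorems 3 and 10, it suffices to give a gadget of completion price $3$. From left to right, a half contains anchors $A$ and $B$, the window, and an anchor $D$. Its active intervals are as follows.

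| Interval | Sign | Left end | Right end |
|---|---|---|---|
| $X$ | $+$ | attached to $A$ | $1$ |
| $x$ | $-$ | attached to $B$ | $4$ |
| $y$ | $+$ | $3$ | $7$ |
| $Y$ | $-$ | $6$ | attached to $D$ |

They induce the path $X,x,y,Y$. Label $A,X$ by $u$ and $D,Y$ by $v$. Label $B,x,y$ by $z$ in the first half and by $z'$ in the second. Condition (C) follows from the way negative intervals are attached.

Within a half, say that $X$ or $Y$ *disagrees* if its value differs from that of $x$. We show that $0$, $1$ or $3$ additions are necessary and sufficient when none, one or both of them disagree, respectively.

*Sufficiency.* If $X$ disagrees, move its right end to $5$. It now contains $x$ and crosses $y$, whose sign is now opposite to its own. This keeps the edge $Xx$ and adds $Xy$. If $Y$ disagrees, move its left end to $2$, which keeps $yY$ and adds $xY$. The intervals $X$ and $Y$ intersect only if both are moved, and then $XY$ is added as well.

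*Necessity.* Reversing an orientation changes all states, so we may assume that $B$ has state $0$. Then $x$ is low, and $y>x$ by Lemma 8. If $X$ disagrees, it is low. This gives $y>x>X$ and forces the edge $Xy$. If $Y$ disagrees, it is high. This gives $Y>y>x$ and forces $xY$. If both disagree, then $Y>y>x>X$ also forces $XY$.

Now let $z\ne z'$. If $u\ne v$, exactly one vertex disagrees in each half, for a total of $2$ additions. If $u=v$, both disagree in one half and neither does in the other, for a total of $3$. This proves (A) and (B). ∎

### 4.2 Editing

**Theorem 12.** *$\Pi$-Editing is incompressible for every class $\Pi$ of comparability graphs that contains all permutation graphs.*

**Proof.** We give a gadget of editing price $4$. From left to right, a half contains anchors $A,B$, the window, and anchors $C,D$.

| Interval | Sign | Left end | Right end |
|---|---|---|---|
| $X$ | $+$ | attached to $A$ | $4$ |
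| $x$ | $-$ | attached to $B$ | $2$ |
| $y$ | $-$ | $3$ | attached to $C$ |
| $Y$ | $+$ | $1$ | attached to $D$ |

These intervals induce the four-cycle $X,x,Y,y$. Label $A,X$ by $z$ and $D,Y$ by $z'$. In the first half, label $B,x$ by $u$ and $C,y$ by $v$. In the second half, exchange $u$ and $v$.

Let $z\ne z'$. Call a half *good* if $x$ has the value of $Y$ and $y$ has the value of $X$. Exactly one half is good if $u\ne v$, and neither is good if $u=v$. For (A) and (B), it is therefore enough to show that one modification is necessary and sufficient in a good half, and two in any other half.

*Sufficiency.* The crossing pairs of active intervals are $xY$, $Xy$ and $XY$. In a good half, move no endpoint. The only change is the addition of $XY$. In any other half, let $x$ end at $1$ and $X$ at $2$, and let $Y$ start at $3$ and $y$ at $4$. The pairs $Xx$ and $Yy$ stay nested, and all other active pairs are disjoint. The changes are the deletions of $xY$ and $Xy$.

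*Necessity.* Since $z\ne z'$, one of $X,Y$ is high and the other is low. By Lemma 8, each of the paths $X,x,Y$ and $X,y,Y$ is directed if both its edges survive. So either $XY$ is added, or at least two edges are deleted.

If only one pair is modified, then the edges $xY$ and $Xy$ survive. Lemma 8 applies at both ends of $xY$, so one end is high and the other is low. Since $x$ and $Y$ have opposite signs, their values are equal. The same argument applies to $Xy$, and hence the half is good. ∎

### 4.3 Deletion to Comparability Graphs

The wires of Section 3 require additions where they cross. For deletion we use the same signals, but connect the gadgets directly.

**Theorem 13.** *Comparability Deletion is incompressible.*

**Proof.** We give a cross-composition from Max-Cut. Set
$$U:=12m,\qquad k:=6mU^2+(11m-\ell+1)U-1.$$

For signals $z,z',u,v$, let $D(z,z',u,v)$ be the comparability graph of the partial order on eleven elements generated by
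$$\{x,Y,p\}<c<\{X,y,q\},\qquad \{x,g\}<h<X,\qquad Y<h'<\{y,g'\}.$$
The maximal elements $X,q,g'$ are its *top terminals*, and the minimal elements $Y,p,g$ are its *bottom terminals*. Label $g,g'$ by $z$, label $X,Y$ by $z'$, label $p$ by $u$, and label $q$ by $v$.

Freeze $h$ and $h'$. Give weight $U$ to $X,Y,x,y,c$, and weight $1$ to $p,q,g,g'$. Call an edge *major* if it costs $U^2$ and *minor* if it costs $U$. The only other edge without a frozen end is $pq$, which costs $1$.

We construct $G$ as follows.

1. For every signal $s$, create two adjacent frozen vertices $s^+$ and $s^-$.
2. For each $i$ and each edge $uv$ of $H_i$, add disjoint copies of $D(z_{i-1},z_i,u,v)$ and $D(z_i,z_{i-1},u,v)$. These $2m$ gadgets form block $i$.
3. Join every top terminal labeled $s$ to $s^-$, and every bottom terminal labeled $s$ to $s^+$.
4. Add the edge $z_0^+z_t^+$.

We have $k=O(m^3)$, and the expansion has polynomial size. We show that $G$ can be made a comparability graph by deletions of cost at most $k$ if and only if some $H_i$ has a cut of size at least $\ell$.

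(⇒) Fix a transitive orientation of the remaining graph. Give a signal $s$ the value $0$ if $s^+>s^-$, and $1$ otherwise.

A top terminal labeled $s$ is not adjacent to $s^+$, and none of its neighbors in its gadget is adjacent to $s^-$. By Observation 4, it is above all its remaining neighbors if $s=0$, and below all of them if $s=1$. The reverse holds for bottom terminals. The induced path $z_0^-,z_0^+,z_t^+,z_t^-$ gives $z_0\ne z_t$. Choose $i$ with $z_{i-1}\ne z_i$.

Consider a gadget $D(z,z',u,v)$ of block $i$. First suppose that $z=0$ and $z'=1$. Then $X$ and $g$ are below all their neighbors, while $Y$ and $g'$ are above all their neighbors. In particular, the minor edges $gX$ and $g'Y$ are deleted.

The edges at $h$ survive. From $g<h$, Observation 4 gives $x<h$, and then shows that $x$ is below each of its remaining neighbors among $c,y,q$. Symmetrically, $y$ is above each of its remaining neighbors among $c,x,p$. Each of the four paths
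$$X,x,y;\qquad x,y,Y;\qquad X,c,y;\qquad x,c,Y$$
would therefore be directed if both its edges survived. Their ends are nonadjacent, so each path loses an edge. Only the first two share an edge, so at least three major edges are deleted.

If $z=1$ and $z'=0$, the same argument applies to the reversed orientation, in which all values are complemented. Since $k<(6m+1)U^2$, every gadget of block $i$ loses exactly three major edges.

Return to the case $z=0$, $z'=1$. Now $xy$ is deleted, $Xx$ and $yY$ survive, and each of the last two paths loses exactly one edge. The edges $cx$ and $cy$ cannot both survive, since $x<c<y$ would require $xy$. Hence **at least one of $cX$ and $cY$ survives**. For the minor edges at $p$ and $q$ we obtain the following.

- If $u=1$, then $p$ is above all its neighbors. The edge $py$ would be oriented $y>p$, so it is deleted.
- If $u=0$, then $p$ is below all its neighbors, so $pX$ is deleted. As $p$ and $Y$ are nonadjacent, $py$ is deleted too, and $pc$ is deleted whenever $cY$ survives.
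- Symmetrically, if $v=1$, then $qx$ is deleted. If $v=0$, then $qY$ and $qx$ are deleted, and $qc$ is deleted whenever $cX$ survives.

Including $gX$ and $g'Y$, the gadget loses at least $f(u,v)$ minor edges, where
$$f(1,1)=4,\qquad f(0,1)=f(1,0)=5,\qquad f(0,0)=7.$$
The two gadgets of an edge $uv$ have opposite values of $z$. Together they lose at least$$f(u,v)+f(1-u,1-v)=11-[u\ne v]$$
minor edges. After paying for the major edges, the budget permits at most $11m-\ell$ minor deletions. So the values on $V(H_i)$ form a cut of size at least $\ell$.

(⇐) Take the standard assignment for a cut of $H_i$ of size at least $\ell$. In a gadget outside block $i$, all signals have the same value. Orient it by its defining order if this value is $0$, and by the reverse order otherwise.

In a gadget of block $i$ with $z=0$ and $z'=1$, delete $xy$, $gX$ and $g'Y$, and orient
$$X<x<h,\quad X<h,\quad g<h,\qquad h'<y<Y,\quad h'<Y,\quad h'<g',\qquad X<Y.$$
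Treat the other eleven edges as follows.

| $(u,v)$ | Edges kept | Edges deleted |
|---|---|---|
| $(1,1)$ | $\{X,q\}<c<\{Y,p\}$; $X<p$; $q<Y$; $q<p$ | $cx,cy,py,qx$ |
| $(0,1)$ | $\{X,x,p,q\}<c$; $q<Y$ | $cy,cY,pX,py,qx,pq$ |
| $(1,0)$ | $c<\{Y,y,p,q\}$; $X<p$ | $cx,cX,py,qx,qY,pq$ |
| $(0,0)$ | $\{X,x,p\}<c$ | $cy,cY,pX,py,qx,qY,qc,pq$ |

A directed path of length two has $x$, $y$ or $c$ as its middle vertex, and in every row its ends are joined in the right direction. Each row deletes, in total, three major edges, $f(u,v)$ minor edges, and possibly $pq$. If $z=1$ and $z'=0$, use the row for $(1-u,1-v)$ and reverse all edges.

Finally, for a signal $s$ of value $0$, put $s^+$ above all its neighbors and $s^-$ below all its neighbors. Do the reverse for value $1$. This is consistent on the edge $z_0^+z_t^+$. Every terminal is now above all its neighbors or below all of them. So every directed path of length two lies inside one gadget, and the orientation is transitive.

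The cost is at most $6mU^2+(11m-\ell)U+2m\le k$. Lemma 5 and Theorem 3 complete the proof. ∎

### 4.4 Cocomparability and Circle Graphs

**Corollary 14.** *$\Pi$-Deletion and $\Pi$-Editing are incompressible for every class $\Pi$ of cocomparability graphs that contains all permutation graphs. Cocomparability Completion is also incompressible.*

**Proof.** Complementing the input and the target class exchanges additions with deletions and preserves $k$. Permutation graphs are closed under complementation, so the first statement follows from Theorems 11 and 12. The second follows from Theorem 13. ∎

This covers Permutation Deletion, as well as deletion and editing to trapezoid graphs and to bounded tolerance graphs.

**Corollary 15.** *$\Pi$-Deletion, $\Pi$-Completion and $\Pi$-Editing are incompressible for every class $\Pi$ of circle graphs that contains all permutation graphs.*

**Proof.** Let $(G,k)$ be an instance of the corresponding problem for permutation graphs, where we may assume $k\le|V(G)|^2$. Let $G^*$ be the join of $G$ with an independent set of $k+1$ new vertices.

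A solution for $(G,k)$ turns $G^*$ into a permutation graph, which belongs to $\Pi$. Conversely, suppose that at most $k$ modifications turn $G^*$ into a circle graph. Some new vertex remains adjacent to all of $V(G)$. Its chord divides the circle into two arcs, and the chord of every vertex of $G$ has one end in each arc. Straightening the two arcs gives a permutation model of the modified graph on $V(G)$.

Thus $(G,k)$ and $(G^*,k)$ are equivalent, and a polynomial compression for the latter problem would give one for the former. ∎

## 5 Conclusions

We have excluded polynomial kernels for deletion, completion and editing to comparability, cocomparability, permutation and circle graphs. In each construction, the essential ingredient is a small gadget whose repair cost under a twist is lower when two of its inputs disagree. For other classes whose representations can be reflected, looking for such a gadget is a concrete first step towards a lower bound.

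Two questions remain. First, the construction of Theorem 13 does not stay within the permutation graphs. We therefore do not know whether deletion is incompressible for every class between permutation and comparability graphs. A positive answer would, by complementation, settle Trapezoid Completion. Second, our hard instances are disjunctions of small instances, so they do not exclude polynomial Turing kernels.

## References

1. S. Bessy and A. Perez. Polynomial kernels for Proper Interval Completion and related problems. *Information and Computation* 231, 2013.
2. H. L. Bodlaender, B. M. P. Jansen and S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM Journal on Discrete Mathematics* 28, 2014. Preliminary version: Cross-composition: A new technique for kernelization lower bounds, STACS 2011.
3. P. Burzyn, F. Bonomo and G. Durán. NP-completeness results for edge modification problems. *Discrete Applied Mathematics* 154, 2006.
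4. L. Cai and Y. Cai. Incompressibility of $H$-free edge modification problems. *Algorithmica* 71, 2015.
5. C. Crespelle, P. G. Drange, F. V. Fomin and P. A. Golovach. A survey of parameterized algorithms and the complexity of edge modification. *Computer Science Review* 48, 2023.
6. M. Cygan, S. Kratsch, M. Pilipczuk, M. Pilipczuk and M. Wahlström. Clique cover and graph separation: New incompressibility results. *ACM Transactions on Computation Theory* 6, 2014.
7. L. Fortnow and R. Santhanam. Infeasibility of instance compression and succinct PCPs for NP. *Journal of Computer and System Sciences* 77, 2011.
8. T. Gallai. Transitiv orientierbare Graphen. *Acta Mathematica Academiae Scientiarum Hungaricae* 18, 1967.
9. M. R. Garey, D. S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. *Theoretical Computer Science* 1, 1976.
10. M. C. Golumbic. *Algorithmic Graph Theory and Perfect Graphs*. Second edition, Elsevier, 2004.
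11. S. Guillemot, F. Havet, C. Paul and A. Perez. On the (non-)existence of polynomial kernels for $P_l$-free edge modification problems. *Algorithmica* 65, 2013.
12. S. L. Hakimi, E. F. Schmeichel and N. E. Young. Orienting graphs to optimize reachability. *Information Processing Letters* 63, 1997.
13. P. Hliněný and M. Derňár. Crossing number is hard for kernelization. SoCG 2016.
14. H. Kaplan, R. Shamir and R. E. Tarjan. Tractability of parameterized completion problems on chordal, strongly chordal, and proper interval graphs. *SIAM Journal on Computing* 28, 1999.
15. S. Kratsch and M. Wahlström. Two edge modification problems without polynomial kernels. *Discrete Optimization* 10, 2013.
16. D. Marx and R. B. Sandeep. Incompressibility of $H$-free edge modification problems: Towards a dichotomy. *Journal of Computer and System Sciences* 125, 2022.
17. A. Natanzon, R. Shamir and R. Sharan. Complexity classification of some edge modification problems. *Discrete Applied Mathematics* 113, 2001.
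18. M. Yannakakis. Edge-deletion problems. *SIAM Journal on Computing* 10, 1981.
19. H. Yuan. A kernel lower bound for claw-free edge completion. arXiv:2612.20429, 2026.
20. H. Yuan, Z. Sheng and M. Xiao. A polynomial kernel for claw-free edge deletion. arXiv:2612.29226, 2026.
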